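\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bmix}{\beta_X^{\mathrm{mix}}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step~#1. #2.}}

\title{An Elementary Proof of the Stationary Unit Root Theorem\\
for Softplus INGARCH Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Zhu (2026) proved that a softplus INGARCH(1,1) model with a unit root
has a stationary solution exactly when its intercept is negative, and that
this solution is unique, has a power-law tail and mixes at a polynomial rate.
Their proof draws on the theory of Markov chains with asymptotically zero
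drift and on several general ergodic theorems. We give a short proof that
needs none of these. Invariance, tested against one family of functions,
yields a first-order differential equation for the smoothed tail, and with it
both the sign restriction and the tail asymptotics. One supermartingale
yields uniqueness and mixing for discrete and continuous observations. The
assumptions are unchanged, and we obtain the exact order of the mixing
coefficients. We also recover the necessary and sufficient condition for
stationarity.
\end{abstract}

\section{Introduction}

Persistent counts are often modelled by letting their conditional mean depend
on the last observation and on its own last value. In the softplus
integer-valued GARCH (INGARCH) model of \citet{weiss2022}, the observation
\(X_t\) is conditionally Poisson with mean
\begin{equation}
 M_t=s_c(\omega+\alpha X_{t-1}+\beta M_{t-1}),
 \qquad s_c(x)=c\log(1+e^{x/c}),
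 \label{eq:recursion}
\end{equation}
where \(c>0\) and \(\omega,\alpha,\beta\) are real. Persistence is measured by
\(\phi=\alpha+\beta\), and the model has a \emph{unit root} when \(\phi=1\).

\citet{luzhu2026} showed, for \(|\beta|<1\) and a class of conditional laws
that includes the Poisson, negative binomial and gamma families, that
\[
 \text{the model has a stationary solution}
 \quad\Longleftrightarrow\quad
 \phi<1\quad\text{or}\quad(\phi=1,\ \omega<0).
\]
Their central result, Theorem~3 of that paper, concerns \(\phi=1\). Besides
the sign condition, it gives uniqueness, an exact power-law tail, the range of
finite moments and polynomial \(\beta\)-mixing. Can these conclusions be read
directly from the recursion?

There are two obstacles. Power Lyapunov functions locate the tail index, but
they do not show that the rescaled tail converges. Lu and Zhu therefore pass
to \(\sqrt{M_t}\) and apply a theorem of \citet{dkw2025}, which rests on a
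change of measure and on renewal theory for transient chains. The second
obstacle is that, for counts, two copies of \((M_t)\) may never meet. Lu and
Zhu use \citet{hms2011} and \citet{dfm2016} when the conditional law has an
atom at zero, and \citet{meyn1993} and \citet{meitz2021} when it has a
density.

We replace each of these two bodies of theory by a short calculation. First,
if \(T\) is a smoothed version of the stationary tail and \(\kappa\) is the
tail index, then invariance and Taylor's formula give
\[
 yT'(y)+\kappa T(y)=O(y^{-q-1/2})
\]
whenever the stationary moment of order \(q\) is finite. One integration gives
the power law, and the identity behind this equation rules out
\(\omega\geq0\). Second, H\"older's inequality shows that a power of the
distance between two coupled copies, multiplied by a weight that grows
polynomially in time, is a supermartingale. This gives uniqueness and mixing
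with no analysis of return times or irreducibility. Only textbook facts are
used without proof.

Section~\ref{sec:model} states the results and discusses earlier work, and
Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the
complete proofs.

\section[Softplus affine(1,1) processes]{Softplus affine\((1,1)\) processes}
\label{sec:model}

\subsection{The setting}

We work with the model and assumptions of \citet{luzhu2026}. Let
\((G_m)_{m\geq0}\) be a convolution semigroup of laws on \([0,\infty)\), so
that \(G_m\) has Laplace transform \(e^{-ma(u)}\) for a fixed function \(a\).
With \(\mathcal F_t=\sigma(M_s,X_s:s\leq t)\), the model consists of
recursion~\eqref{eq:recursion} and the requirement
\(X_t\mid\mathcal F_{t-1}\sim G_{M_t}\).

\begin{assumption}
\label{ass:family}
\leavevmode
\begin{enumerate}
\item[(i)] The law \(G_1\) has mean one, variance \(\sigma^2>0\) and finite
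moments of every order.
\item[(ii)] Either (a) \(G_1\) has an atom at zero, or (b) each \(G_m\),
\(m>0\), has a density \(g(m,\cdot)\), and \(g\) is continuous and positive on
\((0,\infty)^2\).
\end{enumerate}
\end{assumption}

Thus \(G_m\) has mean \(m\) and variance \(\sigma^2m\). We call \(M_t\) the
state. The states form a Markov chain, and a stationary solution is a strictly
stationary two-sided process \(((X_t,M_t))\) obeying the model. Under such a
solution, the law of \(M_0\) is invariant for the chain and determines the law
of the whole process. Conversely, Kolmogorov's extension theorem turns every
invariant law into a stationary solution. It is therefore enough to study
invariant laws, by which we always mean probability measures.

The function \(s_c\) is positive, increasing and one-Lipschitz. It satisfies
\begin{equation}
 s_c(x)=x+s_c(-x),\qquad s_c(x)\leq ce^{x/c},\qquad
 s_c(x)\leq x^++c\log2,
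 \label{eq:softplus}
\end{equation}
where \(x^+=\max(x,0)\).

\subsection{Below the unit root}

For \(\phi<1\), the mean of the next state is a fixed fraction below any large
current state. This gives the first part of the classification, which is
Theorem~1 of \citet{luzhu2026}.

\begin{theorem}
\label{thm:below}
Let Assumption~\ref{ass:family} hold and let \(\phi<1\). Then the model has a
stationary solution, and in any such solution all moments of \(M_0\) and
\(X_0\) are finite.
\end{theorem}

\subsection{At and above the unit root}

The remaining results use the invertibility condition.

\begin{assumption}
\label{ass:invertible}
\(|\beta|<1\).
\end{assumption}

It implies that \(\alpha>0\) whenever \(\phi\geq1\). The mixing coefficients
of the stationary observations are
\[
 \bmix(j)=\E\bigl\|\mathcal L((X_t)_{t\geq j}\mid X_t,\,t\leq0)
 -\mathcal L((X_t)_{t\geq j})\bigr\|_{\mathrm{TV}},
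\]
where \(\mathcal L\) denotes a law and
\(\|\mu-\nu\|_{\mathrm{TV}}=\sup_A|\mu(A)-\nu(A)|\). We can now state the main
theorem.

\begin{theorem}
\label{thm:unit}
Let Assumptions~\ref{ass:family} and~\ref{ass:invertible} hold, let
\(\phi=1\), and put \(\kappa=-2\omega/(\alpha^2\sigma^2)\).
\begin{enumerate}
\item For \(\omega<0\), the model has exactly one stationary solution in law,
and
\begin{enumerate}
\item[(a)] \(y^\kappa\,\PP(M_0>y)\) has a limit in \((0,\infty)\) as
\(y\to\infty\);
\item[(b)] for \(q>0\), each of \(\E M_0^q\) and \(\E X_0^q\) is finite
exactly when \(q<\kappa\);
\item[(c)] there are constants \(C_1,C_2>0\) such that
\(C_1j^{-\kappa}\leq\bmix(j)\leq C_2j^{-\kappa}\) for all large \(j\).
\end{enumerate}
\item For \(\omega\geq0\), the model has no stationary solution.
\end{enumerate}
\end{theorem}

This is Theorem~3 of \citet{luzhu2026} with a sharper part~1(c). They state
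that mixing is not geometric and that \(j^r\bmix(j)\to0\) for \(0<r<\kappa\),
and both assertions follow from~1(c). The lower bound of order \(j^{-\kappa}\)
already appears in their proof. The matching upper bound does not.

The last part of the classification is their Theorem~5.

\begin{theorem}
\label{thm:above}
Let Assumptions~\ref{ass:family} and~\ref{ass:invertible} hold and let
\(\phi>1\). Then no value of \(\omega\) admits a stationary solution.
\end{theorem}

\subsection{Connections with related work}

\paragraph{The original proof.}
Several ingredients below come from \citet{luzhu2026}, and we prove each of
them again. They are the drift of power functions and its use for existence,
the coupling of observations through the convolution identity, the overlap of
densities after one preliminary step, and the use of slow escape from high
states to bound the mixing coefficients from below. Couplings that keep count
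observations equal go back to \citet{neumann2011} and \citet{doukhan2019}.
Our contribution lies in Lemmas~\ref{lem:ode} and~\ref{lem:rate}, and in the
choice of distances in Lemma~\ref{lem:coupling}, which contract in a single
step.

\paragraph{Chains with asymptotically zero drift.}
The study of these chains by test functions goes back to Lamperti; see
\citet{lamperti1963}. \citet{menshikov1995} bound stationary probabilities up
to an arbitrarily small error in the exponent. \citet{korshunov2011} inserts
test functions into the equilibrium identity to decide which stationary
moments exist, and this is the closest precedent for our method. Exact
asymptotics are due to \citet{dkw2013,dkw2025}, whose theory covers far more
general chains than ours. We use the same equilibrium identity, but with a
scale parameter in the test function, which turns it into a differential
equation. Smoothing a tail and then removing the smoothing by monotonicity is
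familiar from \citet{goldie1991}. The truncation in Lemma~\ref{lem:infinite}
is a standard Lyapunov device; see, for example, \citet{dkw2013}.

\paragraph{Subgeometric convergence.}
Products of a distance and a Lyapunov function, controlled by H\"older's
inequality, appear in \citet{hms2011} and \citet{butkovsky2014}. Adding a
multiple of time inside a power is the method of \citet{aim1996} for
passage-time moments, and related time-dependent drift functions appear in
\citet{dfms2004}. Lemma~\ref{lem:rate} combines the two ideas in one
inequality. General subgeometric rates are treated by \citet{butkovsky2014}
and \citet{dfm2016}.

\section{Conclusion}
\label{sec:conclusion}

The stationary unit root can be analysed through one-step calculations alone.
A Taylor expansion with an explicit error determines the sign of the intercept
and the tail, and the tail in turn determines the mixing rate. The distinction
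between discrete and continuous observations enters only in
Lemma~\ref{lem:coupling}. \citet{luzhu2026} also have theorems on mixing below
the unit root, on autocorrelations and on inference. Those are separate
results, and we have not revisited them.

\appendix

\section{Proofs for Section~\ref{sec:model}}
\label{app:proofs}

\subsection{Common tools}

Assumption~\ref{ass:family} is in force throughout. Write \(\PP_m\) and
\(\E_m\) for the model started at \(M_0=m\geq0\), and \(\|\cdot\|_q\) for the
corresponding \(L^q\) norm. Put
\[
 U=X_0-M_0,\qquad \Delta=M_1-M_0,\qquad Lf(m)=\E_mf(M_1)-f(m).
\]
An invariant law \(\pi\) has no mass at zero, because \(s_c>0\), and
\(\int Lf\,d\pi=0\) for every \(\pi\)-integrable \(f\). The constant \(C\) may
change from line to line. It may depend on the model and on quantities that
have been fixed, but not on the variables \(m,m',x,y,t,n\).

The cumulants of \(G_m\) are \(m\) times those of \(G_1\), and the \(k\)th
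central moment is a sum of products of at most \(k/2\) cumulants. Taking \(k\)
even, we obtain
\begin{equation}
 \|U\|_q\leq C(1+m)^{1/2}\qquad\text{for each }q\geq1.
 \label{eq:U}
\end{equation}
Hence, for each \(q>0\), the function \(m\mapsto\E_mX_0^q\) is locally bounded
and asymptotic to \(m^q\). For any law of \(M_0\), therefore,
\begin{equation}
 \E X_0^q<\infty\quad\Longleftrightarrow\quad\E M_0^q<\infty.
 \label{eq:transfer}
\end{equation}
Since \(\sigma^2>0\), the L\'evy measure of \(G_1\) is nonzero. For \(m>0\),
the law \(G_m\) thus has a nontrivial compound Poisson factor, so its support
is unbounded.

The first lemma is the Krylov--Bogolyubov argument.

\begin{lemma}
\label{lem:exist}
Suppose that \(LV(m)\leq B-\epsilon(1+m)^q\) for all \(m\geq0\), where
\(V:[0,\infty)\to[0,\infty)\) is continuous and \(B,\epsilon,q>0\). Then some
invariant law has a finite moment of order \(q\).
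\end{lemma}

\begin{proof}
Let \(\mu_n\) be the average of the laws of \(M_0,\ldots,M_{n-1}\) under
\(\PP_0\). Summing the drift inequality gives
\(\epsilon\int(1+m)^q\,d\mu_n\leq B+V(0)/n\). So \((\mu_n)\) is tight and has
a weak limit point \(\pi\), whose moment of order \(q\) is finite. If \(f\) is
bounded and continuous, then so is \(Lf\), because \(m\mapsto G_m\) is weakly
continuous. Since \(\int Lf\,d\mu_n=(\E_0f(M_n)-f(0))/n\to0\), we get
\(\int Lf\,d\pi=0\), and \(\pi\) is invariant.
\end{proof}

\begin{lemma}
\label{lem:infinite}
Let \(\alpha>0\), and let \(f\geq0\) be nondecreasing with \(Lf(m)>0\) for all
large \(m\). Then \(\int f\,d\pi=\infty\) for every invariant law \(\pi\).
\end{lemma}

\begin{proof}
Choose \(K\) with \(Lf>0\) on \((K,\infty)\), and put \(f_K=\max(f,f(K))\).
On \([0,K]\) the function \(f_K\) takes its minimum value, so \(Lf_K\geq0\)
there. On \((K,\infty)\) we have \(Lf_K\geq Lf>0\). If \(f\) were integrable,
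then \(\int Lf_K\,d\pi=0\) would force \(\pi((K,\infty))=0\). This contradicts
invariance, since \(\alpha>0\) and the unbounded support of \(G_m\) give
\(\PP_m(M_1>K)>0\) for all \(m>0\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:below}}

\begin{proof}
Fix \(\lambda\in(\phi^+,1)\) and \(q\geq1\). By \eqref{eq:softplus},
\(M_1\leq\phi^+m+|\alpha||U|+C\). Then \eqref{eq:U} gives
\(\|M_1\|_q\leq\lambda m+B\) for some \(B\). With \(q=1\),
Lemma~\ref{lem:exist} applies to \(V(m)=m\) and proves existence. For general
\(q\), the Markov property and Minkowski's inequality give
\(\|M_t\|_q\leq\lambda^tm+B'\), where \(B'=B/(1-\lambda)\). So for any
invariant law \(\pi\) and any \(K>0\),
\[
 \int\min(m^q,K)\,d\pi=\int\E_m\min(M_t^q,K)\,d\pi
 \leq\int\min\bigl((\lambda^tm+B')^q,K\bigr)\,d\pi.
\]
Letting \(t\to\infty\) and then \(K\to\infty\) yields
\(\int m^q\,d\pi\leq(B')^q\). The claim for \(X_0\) follows
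from~\eqref{eq:transfer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unit}}

In this subsection \(\phi=1\) and \(|\beta|<1\), so \(\alpha>0\). Put
\(v=\alpha^2\sigma^2/2\), so that \(\omega=-v\kappa\). The sign of \(\omega\)
is unrestricted unless stated otherwise. We first compare \(L\) with a
differential operator.

\begin{lemma}
\label{lem:taylor}
For all \(m\geq0\) and each \(q\geq1\),
\begin{equation}
 0<\E_m\Delta-\omega\leq C(1+m)^{-1/2},\qquad
 |\E_m\Delta^2-2vm|\leq C,\qquad
 \|\Delta\|_q\leq C(1+m)^{1/2}.
 \label{eq:increments}
\end{equation}
If \(q\geq0\) and \(f\in C^3[0,\infty)\) satisfies
\(|f^{(k)}(x)|\leq B(1+x)^{q+1-k}\) for \(k=1,2,3\), then
\begin{equation}
 \bigl|Lf(m)-v\bigl(mf''(m)-\kappa f'(m)\bigr)\bigr|\leq CB(1+m)^{q-1/2},
 \label{eq:generator}
\end{equation}
where \(C\) does not depend on \(f\) or \(B\).
\end{lemma}

\begin{proof}
We have \(M_1=s_c(\omega+m+\alpha U)\). By \eqref{eq:softplus},
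\(\Delta=\omega+\alpha U+\rho\) with \(\rho=s_c(-\omega-m-\alpha U)>0\). As
\(s_c\) is increasing and one-Lipschitz, and \((x-y)^+\leq x^3/y^2\) for
\(x\geq0\) and \(y>0\),
\[
 \rho\leq s_c\Bigl(1-\omega-\frac{1+m}2\Bigr)
 +\Bigl(\alpha|U|-\frac{1+m}2\Bigr)^+
 \leq Ce^{-m/(2c)}+\frac{4\alpha^3|U|^3}{(1+m)^2}.
\]
So \eqref{eq:U} gives \(\|\rho\|_q\leq C(1+m)^{-1/2}\) for each \(q\geq1\).
Together with \(\E_mU=0\), \(\E_mU^2=\sigma^2m\) and the Cauchy--Schwarz
inequality, this proves \eqref{eq:increments}.

Now put \(\xi=|\Delta|/(1+m)\). We claim that
\[
 \bigl|f(M_1)-f(m)-f'(m)\Delta-\tfrac12f''(m)\Delta^2\bigr|
 \leq CB(1+m)^{q+1}(\xi^3+\xi^{q+3}).
\]
For \(\xi\leq1/2\), this is Taylor's formula with the bound on \(f'''\). For
\(\xi>1/2\), the three quantities \(|f(M_1)-f(m)|\), \(|f'(m)\Delta|\) and
\(|f''(m)|\Delta^2\) are at most \(B(1+m)^{q+1}\) times \(\xi(1+\xi)^q\),
\(\xi\) and \(\xi^2\), respectively, and each of these is at most
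\(C\xi^{q+3}\). By \eqref{eq:increments},
\(\E_m(\xi^3+\xi^{q+3})\leq C(1+m)^{-3/2}\). Take expectations in the claim
and insert the first two bounds of \eqref{eq:increments} to obtain
\eqref{eq:generator}.
\end{proof}

For \(V_p(m)=(1+m)^p\) with \(p>1\), the lemma with \(q=p-1\) gives
\begin{equation}
 LV_p(m)=vp(p-1-\kappa)(1+m)^{p-1}+O\bigl((1+m)^{p-3/2}\bigr),\qquad m\geq0.
 \label{eq:power}
\end{equation}
In particular, if \(1<p<\kappa+1\), there are \(B,\epsilon>0\) such that
\begin{equation}
 LV_p(m)\leq B-\epsilon(1+m)^{p-1},\qquad m\geq0.
 \label{eq:drift}
\end{equation}

The next lemma gives both the sign restriction and the tail.

\begin{lemma}
\label{lem:ode}
Let \(\pi\) be an invariant law. Fix \(\lambda\in(1,2]\) and a smooth
nondecreasing function \(h\) equal to zero on \([0,1]\) and to one on
\([\lambda,\infty)\). Put \(T(y)=\int h(m/y)\,\pi(dm)\). Then
\(\int\E_m\Delta\,\pi(dm)=0\). Moreover, for each \(q\geq0\) with
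\(\int m^q\,d\pi<\infty\),
\begin{equation}
 yT'(y)+\kappa T(y)=O(y^{-q-1/2}),\qquad y\to\infty.
 \label{eq:ode}
\end{equation}
\end{lemma}

\begin{proof}
The function \(m\mapsto\E_m\Delta\) is bounded by \eqref{eq:increments}, so
\(\mu=\int\E_m\Delta\,\pi(dm)\) is finite. For \(y\geq1\), let
\(f_y(x)=\int_0^xh(u/y)\,du\). Since \(x-f_y(x)\) is a bounded function of
\(x\), invariance gives
\[
 \int Lf_y\,d\pi=\mu.
\]
The derivative \(f_y^{(k)}(x)=y^{1-k}h^{(k-1)}(x/y)\) vanishes for
\(x\leq y\), and for \(k=2,3\) it also vanishes for \(x\geq2y\). Thus
\[
 |f_y^{(k)}(x)|\leq C(1+x)^{1-k}\mathbf1_{\{x\geq y\}}
 \leq Cy^{-q-1/2}(1+x)^{q+3/2-k},\qquad k=1,2,3.
\]
Apply \eqref{eq:generator} with \(q+1/2\) in place of \(q\). The error is at
most \(Cy^{-q-1/2}(1+m)^q\), which is \(\pi\)-integrable. Since
\(f_y'(m)=h(m/y)\) and \(mf_y''(m)=-y\,\partial_yh(m/y)\), integration against
\(\pi\) gives
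\[
 \mu=-v\bigl(yT'(y)+\kappa T(y)\bigr)+O(y^{-q-1/2}).
\]
Both \(T(y)\) and \(|yT'(y)|\) are at most \(C\pi((y,\infty))\). Taking
\(q=0\) and letting \(y\to\infty\) therefore shows that \(\mu=0\), and
\eqref{eq:ode} follows.
\end{proof}

We turn to uniqueness and mixing. By a \emph{coupling} we mean a rule that,
given the current pair of states \(Z_t=(M_t,M_t')\), draws \((X_t,X_t')\) with
marginals \(G_{M_t}\) and \(G_{M_t'}\). Both states are then updated
by~\eqref{eq:recursion}. We write \(\PP_z\) and \(\E_z\) for the coupled
process started at \(z=(m,m')\in(0,\infty)^2\). Since \(s_c\) is
one-Lipschitz,
\begin{equation}
 X_t=X_t'\quad\Longrightarrow\quad
 |M_{t+1}-M_{t+1}'|\leq|\beta|\,|M_t-M_t'|.
 \label{eq:contract}
\end{equation}

\begin{lemma}
\label{lem:coupling}
For every \(R>0\) there are a coupling, a measurable function
\(d:(0,\infty)^2\to[0,1]\) and a constant \(\eta\in(0,1)\) such that
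\begin{enumerate}
\item[(i)] \(\E_zd(Z_1)\leq d(z)\) for all \(z\), and
\(\E_zd(Z_1)\leq(1-\eta)d(z)\) for \(z\in(0,R]^2\);
\item[(ii)] \(\PP_z(X_t\neq X_t'\text{ for some }t\geq0)\leq2d(z)\) for all
\(z\).
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case (a): an atom at zero.}
Put \(D=|m-m'|\). Letting \(u\to\infty\) in the Laplace transform gives
\(G_D(\{0\})=e^{-\ell D}\), where \(\ell=-\log G_1(\{0\})\in(0,\infty)\).
Draw the observation for the smaller state, and add an independent \(G_D\)
variable to obtain the other observation. The two agree with probability
\(e^{-\ell D}\). Set
\[
 \theta=\frac{2\ell}{1-|\beta|},\qquad
 \theta'=\ell+|\beta|\theta<\theta,\qquad d(z)=1-e^{-\theta D}.
\]
By \eqref{eq:contract},
\(\E_zd(Z_1)\leq1-e^{-\ell D}e^{-\theta|\beta|D}=1-e^{-\theta'D}\). The ratio
\((1-e^{-\theta'D})/(1-e^{-\theta D})\) is continuous and less than one for
\(D>0\), and it tends to \(\theta'/\theta<1\) as \(D\to0\). This proves~(i).
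Again by \eqref{eq:contract}, all observations agree with probability at least
\(\prod_{t\geq0}e^{-\ell|\beta|^tD}=e^{-\theta D/2}\geq1-d(z)\), which
proves~(ii).

\medskip\noindent\emph{Case (b): a positive continuous density.}
Let \(b=s_c(\omega+R+4\alpha R)\) and \(I=[s_c(\omega-R),b]\). For
\(z\in(0,R]^2\) and any coupling, Markov's inequality gives
\(\PP_z(X_0+X_0'\leq4R)\geq1/2\), and on this event \(Z_1\in I^2\).

The linear index \(\omega+\alpha X_0+\beta m\) has density
\(\alpha^{-1}g(m,(u-\omega-\beta m)/\alpha)\) at \(u\). This is continuous and
positive for \(m\in I\) and \(u\in J=[\omega+b+1,\omega+b+2]\). By
compactness, it is at least \(4\eta\) there for some \(\eta\in(0,1/4)\).

If \(m=m'\), use the same observation for both copies. If \(m\neq m'\) and
\(z\in I^2\), then with probability \(4\eta\) give the two indices a common
value, uniform on \(J\), and otherwise draw them independently from their
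residual densities. The indices determine the observations, because
\(\alpha>0\). In all other cases, draw the observations independently.

Let \(d\) equal zero on the diagonal, \(1-2\eta\) on the rest of \(I^2\), and
one elsewhere. The diagonal is absorbing, with equal observations, and
\(d\geq1/2\) off it. This gives~(ii), and also (i) on the diagonal. On the
rest of \(I^2\), we have \(\E_zd(Z_1)\leq1-4\eta\leq(1-\eta)d(z)\). Elsewhere
\(d(z)=1\geq\E_zd(Z_1)\), and if \(z\in(0,R]^2\), then
\(\E_zd(Z_1)\leq1-2\eta\,\PP_z(Z_1\in I^2)\leq1-\eta\).
\end{proof}

\begin{lemma}
\label{lem:rate}
Let \(\omega<0\) and \(0<r<\kappa+1\). There is a coupling such that, for all
\(z=(m,m')\) and \(n\geq1\),
\[
 \PP_z(X_t\neq X_t'\text{ for some }t\geq n)
 \leq C\Bigl(\frac{1+m+m'}{n}\Bigr)^r.
\]
\end{lemma}

\begin{proof}
Fix \(p\) with \(\max(1,r)<p<\kappa+1\), and put
\(N(z)=(V_p(m)+V_p(m'))^{1/p}\). Add \eqref{eq:drift} for the two coordinates.
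Since \(x\mapsto x^{1-1/p}\) is subadditive, every coupling satisfies
\[
 \E_zN(Z_1)^p\leq N(z)^p+2B-\epsilon N(z)^{p-1}.
\]
Put \(\delta=\epsilon/(2p)\). When \(N(z)\) is large, the right side is at
most \(N(z)^p-p\delta N(z)^{p-1}\leq(N(z)-\delta)^p\). So there are constants
\(R\) and \(K\), not depending on the coupling, such that under \(\PP_z\)
\begin{equation}
 \|N(Z_1)\|_p\leq
 \begin{cases}
  N(z)-\delta,&N(z)>R,\\
  K,&N(z)\leq R.
 \end{cases}
 \label{eq:N}
\end{equation}

Take the coupling, \(d\) and \(\eta\) from Lemma~\ref{lem:coupling} for this
\(R\). Put \(\gamma=1-r/p\in(0,1)\), and choose \(u_0>0\) such that
\((1-\eta)^\gamma(K+u+\delta)^r\leq u^r\) for all \(u\geq u_0\). For such
\(u\), the inequalities of H\"older and Minkowski give
\begin{align*}
 \E_z\bigl[d(Z_1)^\gamma(N(Z_1)+u+\delta)^r\bigr]
 &\leq\bigl(\E_zd(Z_1)\bigr)^\gamma\bigl(\|N(Z_1)\|_p+u+\delta\bigr)^r\\
 &\leq d(z)^\gamma(N(z)+u)^r.
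\end{align*}
If \(N(z)>R\), the last step uses \eqref{eq:N} and \(\E_zd(Z_1)\leq d(z)\). If
\(N(z)\leq R\), then \(z\in(0,R]^2\), and it uses \eqref{eq:N}, the factor
\(1-\eta\) and the choice of \(u_0\).

Hence \(d(Z_t)^\gamma(N(Z_t)+u_0+\delta t)^r\) is a supermartingale. As
\(d\leq d^\gamma\leq1\) and \(N(z)\leq2+m+m'\),
\[
 \E_zd(Z_n)\leq\Bigl(\frac{2+m+m'+u_0}{\delta n}\Bigr)^r.
\]
Apply Lemma~\ref{lem:coupling}(ii) at time \(n\) to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
\leavevmode
\step{1}{The sign of the intercept}
If an invariant law \(\pi\) exists, then Lemma~\ref{lem:ode} and
\eqref{eq:increments} give \(0=\int\E_m\Delta\,\pi(dm)>\omega\). This proves
part~2. From now on, \(\omega<0\).

\step{2}{Existence and uniqueness}
Fix \(q\) with \(\max(0,\kappa-1/2)<q<\kappa\). By \eqref{eq:drift} with
\(p=q+1\) and Lemma~\ref{lem:exist}, there is an invariant law \(\pi\) with a
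finite moment of order \(q\). Let \(\pi'\) be any invariant law, and start the
coupling of Lemma~\ref{lem:rate} from \(\pi\otimes\pi'\). Almost surely the
observations agree from some time onward, so \(M_t-M_t'\to0\) by
\eqref{eq:contract}. Since \(M_t\sim\pi\) and \(M_t'\sim\pi'\) for every
\(t\), we get \(\pi=\pi'\).

\step{3}{Tail and moments}
Write \(\bar F(y)=\pi((y,\infty))\), and take \(\lambda\), \(h\) and \(T\) as
in Lemma~\ref{lem:ode}. By \eqref{eq:ode},
\((y^\kappa T(y))'=O(y^{\kappa-q-3/2})\), which is integrable at infinity
because \(q>\kappa-1/2\). So there is a constant \(C_h\in[0,\infty)\) with
\begin{equation}
 T(y)=C_hy^{-\kappa}+O(y^{-q-1/2}).
 \label{eq:T}
\end{equation}
Since \(\bar F(\lambda y)\leq T(y)\leq\bar F(y)\),
\[
 C_h\leq\liminf_{y\to\infty}y^\kappa\bar F(y)
 \leq\limsup_{y\to\infty}y^\kappa\bar F(y)\leq\lambda^\kappa C_h.
\]
The upper limit is thus finite and at most \(\lambda^\kappa\) times the lower
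limit. Letting \(\lambda\downarrow1\) shows that \(y^\kappa\bar F(y)\)
converges.

Suppose that the limit is zero. Then \(C_h=0\), and \eqref{eq:T} gives
\(\bar F(y)=O(y^{-q-1/2})\), so the moment of order \(q+1/4\) is finite. The
derivation of \eqref{eq:T} used only that \(q>\kappa-1/2\) and that the moment
of order \(q\) is finite. We may therefore repeat it with \(q+1/4\),
\(q+1/2\), and so on, and conclude that all moments of \(\pi\) are finite. But
for \(p>\kappa+1\), \eqref{eq:power} gives \(LV_p(m)>0\) for large \(m\), so
\(\int V_p\,d\pi=\infty\) by Lemma~\ref{lem:infinite}. This contradiction
proves~1(a). Part~1(b) follows from~1(a) and \eqref{eq:transfer}.

\step{4}{Upper bound for the mixing coefficients}
Let \(K_n(m)\) be the law of \((X_t)_{t\geq n}\) under \(\PP_m\). In the
stationary solution, the law of \((X_t)_{t\geq n+1}\) given \(\mathcal F_0\)
is \(K_n(M_1)\), where \(M_1\sim\pi\). Its unconditional law is
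\(\int K_n(m')\,\pi(dm')\). The observed past is contained in
\(\mathcal F_0\), so convexity of total variation gives
\[
 \bmix(n+1)\leq\iint\|K_n(m)-K_n(m')\|_{\mathrm{TV}}\,\pi(dm)\,\pi(dm').
\]
Fix \(r\in(\kappa,\kappa+1)\), and let \(S=1+M+M'\) with
\((M,M')\sim\pi\otimes\pi\). By~1(a), \(\PP(S>y)\leq Cy^{-\kappa}\) for all
\(y>0\). Lemma~\ref{lem:rate} now yields
\[
 \bmix(n+1)\leq C\,\E\min\bigl(1,(S/n)^r\bigr)
 =C\int_0^1ru^{r-1}\,\PP(S>nu)\,du\leq Cn^{-\kappa}.
\]

\step{5}{Lower bound for the mixing coefficients}
By \eqref{eq:increments}, the drift \(\E_m\Delta\) is bounded and
\(\E_m\Delta^2\leq C(1+m)\). In particular, \(\E_mM_t\leq m+Ct\). Let
\(n\geq1\) and \(0\leq t\leq n\leq m\). Under \(\PP_m\), the difference
\(X_t-m\) is the sum of \(t\) bounded drift terms and \(t+1\) martingale
differences, namely the centred increments of the state and \(X_t-M_t\). Each
martingale difference has variance at most \(Cm\). So there is a constant
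\(A\geq1\) with
\[
 \E_m(X_t-m)^2\leq C(n^2+nm)\leq\frac{Anm}{16}.
\]
For \(m>An\), Chebyshev's inequality gives \(\PP_m(X_t\leq m/2)\leq1/4\). Use
this at \(t=0\) and \(t=n\), and integrate over \(m>An\). In the stationary
solution we obtain
\[
 \bmix(n)\geq\PP(X_0>An/2,\ X_n>An/2)-\PP(X_0>An/2)^2
 \geq\tfrac12\bar F(An)-Cn^{-3\kappa/2},
\]
where the last term comes from Markov's inequality and
\(\E X_0^{3\kappa/4}<\infty\). By~1(a), the right side is at least a positive
multiple of \(n^{-\kappa}\) for large \(n\). Together with Step~4, this
proves~1(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:above}}

\begin{proof}
Fix \(\lambda\in(1,\phi)\). Since \(M_1\geq\omega+\phi m+\alpha U\), Markov's
inequality and \eqref{eq:U} with \(q=4\) give
\(\PP_m(M_1<\lambda m)=O(m^{-2})\). For large \(m\), therefore,
\[
 \E_m\frac1{1+M_1}\leq\frac1{1+\lambda m}+O(m^{-2})<\frac1{1+m}.
\]
So the bounded increasing function \(f(m)=m/(1+m)\) has \(Lf(m)>0\) for all
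large \(m\). Here \(\alpha=\phi-\beta>0\), and Lemma~\ref{lem:infinite} shows
that no invariant law can exist.
\end{proof}

\end{document}
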